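\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=0.12\paperwidth,vmargin=0.16\paperwidth]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\I}{\mathbb I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{\Large\bfseries Large gaps in the orthogonal--unitary\\ and symplectic--unitary transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The ensembles of Pandey and Mehta interpolate, by way of a parameter $\Lambda$, between orthogonal or symplectic symmetry and unitary symmetry. Their bulk gap probability has been available as a Fredholm determinant since 1983, but its decay for large gap size $s$ appears to have been known only at the endpoints $\Lambda=0,\infty$. We show that its logarithm equals $-\frac{\pi^2s^2}{16}g(\pi\Lambda/s)+{\rm O}(s\log s)$, uniformly for $\Lambda\ge 1/s$, where $g$ is an explicit elementary function, the same for both transitions. For every fixed $\Lambda$ the leading term is therefore that of the Gaussian orthogonal ensemble, and it is followed by a term proportional to $s^{4/3}$ which is absent at both endpoints. The passage to unitary behaviour occurs when $\Lambda$ is comparable to $s$, and there is a third order phase transition at $s=2\sqrt2\pi\Lambda$. The same function governs the probability that the sine process has a gap at two different times under Dyson's Brownian motion. As applications we obtain the tail of the spacing distribution and the size of the largest gap in a long interval.
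\end{abstract}

\section{Introduction}

Among the first predictions drawn by Dyson from the log-gas picture of random matrix spectra \cite{Dy62} was one for the probability that a long interval contains no eigenvalues. With unit mean spacing, an interval of length $s$ should be empty with probability $\exp(-\beta\pi^2s^2/16+{\rm O}(s))$, where $\beta=1,2,4$ for the Gaussian orthogonal, unitary and symplectic ensembles (GOE, GUE and GSE). This has since been proved, together with the further terms down to the constant; see \cite{Dy76,Eh07} and the review \cite{Fo14}.

In a physical system time reversal symmetry may be only weakly broken. The ensembles describing this situation were solved by Pandey and Mehta \cite{PM83,MP83a}; see also \cite[Ch.~14]{Me04}. One adds a small GUE matrix to a GOE matrix, or to a GSE matrix, whose doubly degenerate eigenvalues then split. Measure eigenvalues in units of the mean spacing, and let the diagonal entries of the perturbation have variance $2\Lambda$. The bulk limit is then a stationary Pfaffian point process depending only on $\Lambda$.\footnote{In \cite{Me04} this parameter is written $\rho^2$.} It can also be regarded as the result of running Dyson's unitary Brownian motion for time $2\Lambda$. Recent studies of these ensembles address universality \cite{Un26} and the fluctuations of the counting function \cite{Ca26}.

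Let $E_\beta(s;\Lambda)$ denote the probability that an interval of length $s$ is empty, with $\beta=1,4$ labelling the initial symmetry. In view of the degeneracy for $\beta=4$, Dyson's formula gives in both cases
\begin{equation}\label{1.1}
\log E_\beta(s;0)\sim-\frac{\pi^2s^2}{16},\qquad \log E_\beta(s;\infty)\sim-\frac{\pi^2s^2}{8}.
\end{equation}
For $0<\Lambda<\infty$, Mehta and Pandey \cite{MP83b} gave a Fredholm determinant expression, which has been evaluated numerically for moderate $s$ by Nishigaki \cite{Ni12}. The analytic information on large spacings comes from small matrices, in the manner of the Wigner surmise \cite{LH91,SBW12}. For these, Schierenberg, Bruckmann and Wettig \cite{SBW12} observed that the tail in the GOE--GUE transition is dominated by the ensemble with the smaller Dyson index. However the surmise loses accuracy beyond $s\approx2$ \cite{Ni12}, and its Gaussian decay rate varies with the coupling. To our knowledge, even the leading term connecting the two formulas in (\ref{1.1}) has not been determined.

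The purpose of this paper is to determine the decay throughout the transition. Define
\begin{equation}\label{1.2}
g(x)=\begin{cases}1+\frac94x^{2/3}-2x^2,&0\le x\le 2^{-3/2},\\[2pt] 2-\dfrac1{64x^2},&x\ge2^{-3/2}.\end{cases}
\end{equation}
We show in Proposition \ref{Pmain} that for $\beta=1,4$, uniformly in $\Lambda\ge1/s$,
\begin{equation}\label{1.3}
\log E_\beta(s;\Lambda)=-\frac{\pi^2s^2}{16}\,g\Big(\frac{\pi\Lambda}{s}\Big)+{\rm O}(s\log s),\qquad s\to\infty .
\end{equation}
In particular, for each fixed $\Lambda>0$,
\begin{equation}\label{1.4}
\log E_\beta(s;\Lambda)=-\frac{\pi^2s^2}{16}-\frac{9\pi^{8/3}}{64}\Lambda^{2/3}s^{4/3}+{\rm O}(s\log s).
\end{equation}
Thus no finite amount of symmetry breaking changes the Gaussian decay rate.

There is a companion quantity for $\beta=2$. Let $E_2(s;\Lambda)$ be the probability that, under the stationary unitary Brownian motion in the bulk, a given interval of length $s$ is empty at both of the times $0$ and $4\Lambda$. Partial differential equations for such probabilities were found in \cite{TW04,AvM05}. We show that $\frac12\log E_2(s;\Lambda)$ is also given by the right hand side of (\ref{1.3}).

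In Section \ref{S2} the three probabilities are reduced to a single determinant with a positive expansion. Section \ref{S3.1} introduces an explicit pair of logarithmic potentials, from which matching upper and lower bounds are obtained in Sections \ref{S3.2} and \ref{S3.3}. The consequences are collected in Section \ref{S3.4}. They include the tail of the spacing distribution (Corollary \ref{Csp}) and the size of the largest gap in a long interval (Corollary \ref{Cmax}).

\section{Determinant formulas for finite $s$}\label{S2}

\subsection{Preliminaries}

We rescale the density to $1/\pi$, take the gap to be $(-a,a)$, and put
\[
a=\pi s/2,\qquad \tau=2\pi^2\Lambda .
\]
In all estimates $a$ is large. The letter $C$ denotes an absolute constant, which may change from line to line. Set $\gamma=-1$ for $\beta=1$ and $\gamma=1$ for $\beta=4$. Let $S(x)=\sin x/(\pi x)$ and
\begin{align*}
D_\beta(x)&=\frac1\pi\int_0^1k^{-\gamma}e^{\tau(k^2-1)}\sin kx\,dk,&
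J_\beta(x)&=\frac1\pi\int_1^\infty k^{\gamma}e^{-\tau(k^2-1)}\sin kx\,dk\quad(\beta=1,4),\\
D_2(x)&=\frac1\pi\int_0^1e^{\tau(k^2-1)}\cos kx\,dk,&
J_2(x)&=-\frac1\pi\int_1^\infty e^{-\tau(k^2-1)}\cos kx\,dk .
\end{align*}
Our starting point is the following known result. The constant factors $e^{\mp\tau}$, included above for convenience, do not affect the determinants.

\begin{prop}\label{P2.1}
{\rm(\cite{MP83a,MP83b}, \cite[Ch.~14]{Me04} for $\beta=1,4$; \cite{TW04} for $\beta=2$)} Let $\mathcal K_\beta$ be the integral operator on $L^2(-a,a)\oplus L^2(-a,a)$ with kernel
\[
\begin{bmatrix}S(x-y)&D_\beta(x-y)\\J_\beta(x-y)&S(x-y)\end{bmatrix}.
\]
Then $E_\beta^2=\det(\I-\mathcal K_\beta)$ for $\beta=1,4$, and $E_2=\det(\I-\mathcal K_2)$. The same holds with $(-a,a)$ replaced by a finite union of bounded intervals.
\end{prop}

Even and odd functions on $(-a,a)$ will be identified with elements of $L^2(0,a)$. In this space define
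\[
c_k^+(x)=\sqrt{2/\pi}\cos kx,\quad c_k^-(x)=\sqrt{2/\pi}\sin kx,\quad
Q^\pm=\I-\int_0^1c_k^\pm\otimes c_k^\pm\,dk,\quad E^\pm=\det Q^\pm .
\]
So $\I-Q^\pm$ are the even and odd parts of the sine kernel. It is known that
\begin{equation}\label{2.1}
\log E^\pm=-a^2/4+{\rm O}(a),\qquad \|(Q^\pm)^{-1}\|\le e^{Ca}.
\end{equation}
The first formula is contained in \cite{Eh07}. The second follows from the result of Fuchs \cite{Fu64} that one minus the largest eigenvalue of the sine kernel is asymptotic to $4\sqrt{\pi a}\,e^{-2a}$.

Put $R^\pm(k,k')=\langle c_k^\pm,(Q^\pm)^{-1}c_{k'}^\pm\rangle$. For $0<k'<1<k$ introduce the kernels
\begin{equation}\label{2.2}
T_\pm(k,k')=e^{-\tau(k^2-k'^2)/2}R^\pm(k,k'),\qquad T_\beta(k,k')=(k/k')^\gamma\,T_-(k,k')\quad(\beta=1,4).
\end{equation}
These define Hilbert--Schmidt operators from $L^2(0,1)$ to $L^2(1,\infty)$. The quantities to which everything will be reduced are
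\begin{equation}\label{2.3}
P^\pm=(E^\pm)^2\det(\I+T_\pm^*T_\pm)
=(E^\pm)^2\sum_{n=0}^\infty\frac1{(n!)^2}\int_{(1,\infty)^n}\!dk\int_{(0,1)^n}\!dk'\,\big(\det[T_\pm(k_i,k_j')]_{i,j=1}^n\big)^2 .
\end{equation}

\begin{lemma}\label{L2.1}
For $\beta=1,4$ the operator $T_\beta-T_+$ has rank at most one. For $\tau\ge1/a$, the operators $T_\pm,T_\beta$ have norm at most $e^{Ca}$.
\end{lemma}

\begin{proof}
Expansion of the inverse in a geometric series shows that $R^\pm(k,k')=R(k,k')\pm R(k,-k')$. Here $R$ is the resolvent kernel of $\sin a(k-k')/(\pi(k-k'))$ on $(-1,1)$, continued analytically. By \cite{IIKS90} it has the form $(B(k)A(k')-A(k)B(k'))/(k-k')$, where $A,B$ are entire, $A$ is even and $B$ is odd. Hence
\begin{equation}\label{2.4}
R^+(k,k')=2\,\frac{kB(k)A(k')-A(k)k'B(k')}{k^2-k'^2},
\end{equation}
and
\[
\frac{k'}kR^-(k,k')=R^+(k,k')-\frac{2B(k)A(k')}{k},\qquad
\frac k{k'}R^-(k,k')=R^+(k,k')-\frac{2A(k)B(k')}{k'} .
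\]
This is the first assertion. For the second, the cosine and sine transforms are isometries, the norms of $c_{k'}^\pm$ and $c_{k'}^-/k'$ are at most $a^{3/2}$, and $ke^{-\tau(k^2-1)/2}\le C\sqrt a$ for $k\ge1$. Now use (\ref{2.1}).
\end{proof}

\subsection{The case $\beta=2$}

The operator $\I-\mathcal K_2$ preserves pairs of even functions, and pairs of odd functions. Taking a Schur complement, and using $\det(\I+XY)=\det(\I+YX)$, shows that the determinants of these two restrictions are
\begin{equation}\label{2.5}
\det\begin{bmatrix}Q^\pm&-\int_0^1e^{\tau(k^2-1)}c_k^\pm\otimes c_k^\pm\,dk\\[2pt]
\int_1^\infty e^{-\tau(k^2-1)}c_k^\pm\otimes c_k^\pm\,dk&Q^\pm\end{bmatrix}=P^\pm .
\end{equation}

\begin{prop}\label{P2.2}
We have $E_2=P^+P^-$. Uniformly for $\tau\ge1/a$,
\[
\log E_2=2\log P^++{\rm O}(a).
\]
\end{prop}

\begin{proof}
The product formula is (\ref{2.5}). By Lemma \ref{L2.1}, each kernel $T_\pm$ differs from $(k'/k)T_\mp$ by a kernel of rank at most one. Multiplication by $k'$ and by $1/k$ are contractions, so the singular values satisfy $s_{j+1}(T_\pm)\le s_j(T_\mp)$. Therefore
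\[
\det(\I+T_\pm^*T_\pm)\le(1+\|T_\pm\|^2)\det(\I+T_\mp^*T_\mp).
\]
The estimate follows from Lemma \ref{L2.1} and (\ref{2.1}).
\end{proof}

\subsection{The cases $\beta=1$ and $\beta=4$}

Here $\I-\mathcal K_\beta$ preserves the pairs with first component even and second component odd. On these it acts as
\begin{equation}\label{2.6}
\begin{bmatrix}Q^+&\int_0^1k^{-\gamma}e^{\tau(k^2-1)}c_k^+\otimes c_k^-\,dk\\[2pt]
-\int_1^\infty k^\gamma e^{-\tau(k^2-1)}c_k^-\otimes c_k^+\,dk&Q^-\end{bmatrix}.
\end{equation}
Its restriction to the complementary pairs is unitarily equivalent to the adjoint of (\ref{2.6}). So $E_\beta$ is the modulus of the determinant of (\ref{2.6}), and this determinant equals $E^+E^-\det(\I+T_+^*T_\beta)$. A rank one change can in general make a determinant arbitrarily small. A positivity argument shows that this does not happen here.

\begin{prop}\label{P2.3}
For $\beta=1,4$ and all $a,\tau>0$,
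\begin{equation}\label{2.7}
E_\beta=E^+E^-\det(\I+T_+^*T_\beta)\ge P^+ .
\end{equation}
\end{prop}

\begin{proof}
Let the indices $i,j,l$ run over the positive half-integers. Then $\{c_l^+\}$ and $\{c_l^-\}$ are orthonormal bases of $L^2(0,\pi)$. For a large integer $n$ put $\alpha=a/n$ and
\[
X_{jl}^\pm=\int_\alpha^\pi c_j^\pm c_l^\pm\,dx=\delta_{jl}-\frac1n\langle c_{j/n}^\pm,c_{l/n}^\pm\rangle_{L^2(0,a)} .
\]
Define $n\times n$ matrices, indexed by $i,j<n$, by
\[
M_{ij}^{(\beta)}=\sum_lX_{il}^+\,e^{-\tau(l^2-j^2)/n^2}(l/j)^\gamma X_{lj}^-,\qquad
M_{ij}^{+}=\sum_lX_{il}^+\,e^{-\tau(l^2-j^2)/n^2}X_{lj}^+ .
\]
Split $X^\pm$ into blocks according to whether an index is below $n$ (label 1) or above $n$ (label 2). With $Q_n^\pm=\I-\frac1n\sum_{j<n}c^\pm_{j/n}\otimes c^\pm_{j/n}$ we have
\[
\det X_{11}^\pm=\det Q_n^\pm,\qquad
\big((X_{11}^\pm)^{-1}X_{12}^\pm\big)_{jl}=-\frac1n\langle c_{j/n}^\pm,(Q_n^\pm)^{-1}c_{l/n}^\pm\rangle ,
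\]
and $Q_n^\pm\to Q^\pm$ in trace norm. Remove the factor $X_{11}^+$ from the left of $M^{(\beta)}$, and the factor $X^-_{11}$, conjugated by the diagonal weights, from the right. What remains is a Riemann sum approximation to a Fredholm determinant with a continuous kernel. Hence
\[
\det M^{(\beta)}\to E^+E^-\det(\I+T_+^*T_\beta),\qquad\text{and likewise}\qquad \det M^+\to P^+ .
\]
It thus suffices to show that $\det M^{(\beta)}\ge\det M^+$.

Write $y\vee\alpha=\max(y,\alpha)$. Since $c_j^+(\pi)=0$, integration by parts gives
\[
\frac jlX_{lj}^-=\frac1lc_l^-(\alpha)c_j^+(\alpha)+X_{lj}^+=\int_0^\pi c_l^+(y)\,c_j^+(y\vee\alpha)\,dy .
\]
Let $G(x,y)=\sum_le^{-\tau l^2/n^2}c_l^+(x)c_l^+(y)$. We use the last identity for $\beta=1$, and the same identity with $j,l$ interchanged for $\beta=4$, to obtain
\begin{align*}
M_{ij}^{(1)}&=e^{\tau j^2/n^2}\int_\alpha^\pi dx\int_0^\pi dy\;c_i^+(x)\,G(x,y)\,c_j^+(y\vee\alpha),\\
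M_{ij}^{(4)}&=e^{\tau j^2/n^2}\int_\alpha^\pi dx\int_0^\pi dy\;c_i^+(x)\,G(x,y\vee\alpha)\,c_j^+(y).
\end{align*}
In both cases the restriction to $y>\alpha$ gives $M_{ij}^+$.

Two applications of Andr\'eief's formula express $\det M^{(\beta)}$ as an integral, over ordered $n$-tuples $x$ and $y$, of a product of three determinants. The function $G$ is the transition density of a Brownian motion reflected at $0$ and killed at $\pi$. The middle determinant is therefore non-negative, by the Karlin--McGregor theorem \cite{KM59}. Also $\det[c_j^+(x_i)]$ is a constant multiple of $\prod_i\cos(x_i/2)$ times the Vandermonde product in the variables $\cos x_i$. So the product of the two outer determinants is non-negative. Restricting all the $y$ variables to $(\alpha,\pi)$ can then only decrease the integral, and the restricted integral is $\det M^+$.
\end{proof}

\begin{cor}\label{C2.1}
For $\beta=1,4$, uniformly in $\tau\ge1/a$,
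\[
\log E_\beta=\log P^++{\rm O}(a),\qquad \|(\I-\mathcal K_\beta)^{-1}\|\le e^{Ca}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{L2.1}, $\I+T_+^*T_\beta=(\I+T_+^*T_+)(\I+Z)$, where $Z$ has rank at most one and $\|Z\|\le e^{Ca}$. From (\ref{2.7}) we have $\det(\I+Z)\ge E^+/E^-$. With (\ref{2.1}) this shows $e^{-Ca}\le\det(\I+Z)\le e^{Ca}$, which gives the first statement.

Next, $(\I+Z)^{-1}=\I-Z/\det(\I+Z)$, so the inverse of $\I+T_+^*T_\beta$ has norm at most $e^{Ca}$. The same bound passes to the inverse of (\ref{2.6}) by the Schur complement formula, the identity $(\I+XY)^{-1}=\I-X(\I+YX)^{-1}Y$, and (\ref{2.1}).
\end{proof}

\section{The $s\to\infty$ form of $E_\beta(s;\Lambda)$}\label{S3}

It remains to show that $\log P^+=-\mathcal F+{\rm O}(a\log a)$, where
\[
\mathcal F=\frac{a^2}4\,g\Big(\frac\tau{4a}\Big).
\]
In Sections \ref{S3.1}--\ref{S3.3} we assume $1/a\le\tau\le a^2$. We work mostly in the variable $\lambda=k^2$.

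\subsection{Log-gas potentials}\label{S3.1}

Introduce the parameters
\[
w=\min\Big\{\Big(\frac a{2\tau}\Big)^{1/3},\frac a\tau\Big\},\qquad m=\frac{\tau w^2}{2a},\qquad b=1+(w-m)^2,\qquad \lambda_0=b-(w+m)^2=1-4mw .
\]
One always has $mw\le1/4$ and $m\le w/2$. The first is an equality for $\tau\le\sqrt2a$, and the second for $\tau\ge\sqrt2a$. It follows that $m^2\le1/8$, that $1/a\le w\le a$, and that
\begin{equation}\label{3.1}
\lambda_0\ge0,\qquad \tau w\le a,\qquad \tau(b-\lambda_0)\le\tfrac92am\le2a .
\end{equation}
Let $\sigma$ be the positive measure
\begin{equation}\label{3.2}
d\sigma(u)=\frac{a+\tau(u+m)}{\pi\sqrt{w^2-(u+m)^2}}\,du,\qquad |u+m|<w .
\end{equation}
The substitution $u=-m+w\cos\theta$ gives its moments $\sigma_j=\int u^j\,d\sigma$ as
\[
\sigma_0=a,\quad\sigma_1=0,\quad\sigma_2=a(\tfrac12w^2-m^2),\quad\sigma_3=a(2m^3-\tfrac34mw^2).
\]
It also gives the Stieltjes transform
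\begin{equation}\label{3.3}
\int\frac{d\sigma(u)}{r-u}=Y(r)-\tau,\qquad Y(r)=\frac{a+\tau(r+m)}{\sqrt{(r+m)^2-w^2}},
\end{equation}
where the square root is asymptotic to $r$. Using $\tau=2am/w^2$ we find
\begin{equation}\label{3.4}
\tfrac12a^2b-a\sigma_2-\tfrac12\tau\sigma_3=a^2\Big(\frac12-mw+\frac94m^2-\frac{2m^4}{w^2}\Big)=\mathcal F .
\end{equation}
To check the last equality put $x=\tau/(4a)$. For $x\le2^{-3/2}$ one has $w=\frac12x^{-1/3}$ and $m=\frac12x^{1/3}$. Otherwise $w=2m=1/(4x)$.

The function $\Phi(r)=\int u\log|r-u|\,d\sigma(u)$ is continuous on $\mathbb C$, and $\Phi(\bar r)=\Phi(r)$. On the support of $\sigma$ the boundary values of $Y$ are purely imaginary, so there $\Phi'(r)=-a-\tau r$. Also
\[
\Phi(-m)=\frac{am}\pi\int_0^\pi\cos2\theta\,\log|\cos\theta|\,d\theta=\frac{am}2 .
\]
Consequently
\begin{equation}\label{3.5}
\Phi(r)=\tfrac12(\tau m^2-am)-ar-\tfrac12\tau r^2,\qquad -w-m\le r\le w-m .
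\end{equation}
For $\lambda\in\mathbb C$, let $r=\sqrt{b-\lambda}$ with $\re r\ge0$, and define
\[
U_0(\lambda)=a\re r-\Phi(-r),\qquad U_1(\lambda)=a\re r+\Phi(r),\qquad V=\tfrac12(U_0+U_1).
\]
These functions are continuous on $\mathbb C$. On $[0,\infty)$ put $\varphi=-2U_0$, and set $\ell=\tau b+am-\tau m^2$.

\begin{lemma}\label{L3.1}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] For $j=0,1$ we have $\nabla^2U_j=2\pi\mu_j$, where $\mu_j$ is a positive measure on $[j,\infty)$. It satisfies $\mu_j(I)\le a^C|I|^{1/4}$ for intervals with $|I|\le1$, and $\mu_j([2b,3b])\ge a/(6\pi)$.
\item[\rm(ii)] The measure $\rho=\mu_1-\mu_0$ equals $\rho_+-\rho_-$, where $\rho_+$ and $\rho_-$ are positive measures on $[1,b]$ and $[\lambda_0,1]$ respectively. They have the same mass, which is at most $3a/2$. Moreover
\[
U_1(\lambda)-U_0(\lambda)=\int\log|\lambda-t|\,d\rho(t),\qquad\int t\,d\rho(t)=-\sigma_3 .
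\]
\item[\rm(iii)] We have $V=0$ on $[1,\infty)$.
\item[\rm(iv)] The function $\varphi$ is increasing, decays like $1/\lambda$ at infinity, and has $|\varphi(0)|\le Ca$. Furthermore
\[
\varphi(\lambda)=\tau\lambda-\ell\ \text{ on }[\lambda_0,b],\qquad \varphi(\lambda)\ge\tau\lambda-\ell\ \text{ on }[0,1],\qquad\varphi(\lambda)\le\tau\lambda-\ell\ \text{ on }[1,\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Off $[b,\infty)$, the function $\log|r-u|$ is harmonic in $\lambda$ if $u<0$. If $u>0$ it has a unit charge at $b-u^2$. So on $(-\infty,b)$ the measures $\mu_1$ and $\mu_0$ are the images under $u\mapsto b-u^2$ of $|u|\,d\sigma$, restricted to $u>0$ and to $u<0$ respectively. Off the real axis,
\begin{equation}\label{3.6}
2\partial_\lambda U_0=-\frac12\int\frac{d\sigma(u)}{r+u},\qquad 2\partial_\lambda U_1=-\frac12\int\frac{d\sigma(u)}{r-u}.
\end{equation}
The jumps show that on $(b,\infty)$ both measures have the density
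\[
\frac1{2\pi}\int\frac{y\,d\sigma(u)}{y^2+u^2},\qquad y=\sqrt{\lambda-b}.
\]
This lies between $ay/(2\pi(y^2+b))$ and $a/(2\pi y)$. There are no atoms, by continuity of $U_j$. Since $\sigma(I)\le Ca(|I|/w)^{1/2}$, the stated bounds follow.

(ii) By the above, $\rho$ is the image of $u\,d\sigma$. This gives the first moment, and the formula for $U_1-U_0=\Phi(r)+\Phi(-r)$. For $0<u<w-m$ the density (\ref{3.2}) is larger at $u$ than at $-u$, so $\rho\ge0$ on $[1,b]$. The rest of $\rho$ comes from $-w-m<u<-w+m$ and is negative. In the variable $\theta$ this range has length at most $\pi\sqrt{m/w}$, and $d\sigma\le2a\,d\theta/\pi$. So the mass of $\rho_-$ is at most $3a\sqrt{mw}\le3a/2$. The two masses agree because $\sigma_1=0$.

(iii) For $\lambda\ge b$ the number $r$ is imaginary, and $\Phi(r)=\Phi(-r)$. For $1\le\lambda\le b$, apply (\ref{3.5}) at $\pm r$.

(iv) The formula on $[\lambda_0,b]$ is (\ref{3.5}) at $-r$. On $(b,\infty)$ we have $\varphi=U_1-U_0$ by (iii). By (ii) this decays like $1/\lambda$, and
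\[
0<\varphi'(\lambda)=\int\frac{d\rho(t)}{\lambda-t}=\int\frac{u\,d\sigma(u)}{y^2+u^2}=\tau-\re Y(iy).
\]
The numerator and the denominator of $Y(iy)$ both lie in the open first quadrant, so $\varphi'<\tau$.

The interval $(0,\lambda_0)$ is non-empty only if $a=\tau w$. On it $r>w+m$, and (\ref{3.6}) gives
\[
0<\varphi'(\lambda)=\int\frac{d\sigma(u)}{r+u}=\tau-\tau\sqrt{\frac{r-m-w}{r-m+w}}<\tau .
\]
The monotonicity and both inequalities follow.

If $\lambda_0=0$, then $\varphi(0)=-\ell={\rm O}(a)$ by (\ref{3.1}). If $\lambda_0>0$, then $b=1+m^2\le9/8$, and $\sigma_1=0$ gives
\[
0\le U_0(0)=a\sqrt b-\int u\log(1+u/\sqrt b)\,d\sigma(u)\le a\sqrt b .\qedhere
\]
\end{proof}

We also need the behaviour at infinity. Since $\Phi(r)=-\sigma_2\re(1/r)+{\rm O}(|r|^{-2})$, for fixed $a,\tau$ and $\lambda\to\infty$ we have
\begin{equation}\label{3.7}
u_j(\lambda):=2a\re\sqrt{j-\lambda}-2U_j(\lambda)=d_j\re\frac1{\sqrt{j-\lambda}}+{\rm O}(|\lambda|^{-1}),\qquad d_j=2\sigma_2-a(b-j).
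\end{equation}
Explicitly $d_1=a(2mw-3m^2)$ and $d_0=d_1-a$, so both are ${\rm O}(a)$. In this notation (\ref{3.4}) reads
\begin{equation}\label{3.8}
\tfrac14a(d_0+d_1)+\tfrac12\tau\sigma_3=\tfrac14a^2-\mathcal F,\qquad\text{or equivalently}\qquad
\tfrac12ad_1+\tfrac12\tau\sigma_3=\tfrac12a^2-\mathcal F .
\end{equation}

Put $\kappa=\sqrt{1-\lambda}$ and $\eta(t)=\sqrt{1-t}$. Then
\begin{equation}\label{3.9}
V(\lambda)=a\re\kappa-\frac12\int\log\Big|\frac{\kappa+\eta(t)}{\kappa-\eta(t)}\Big|\,d\rho_-(t),\qquad \int\eta\,d\rho_-=\frac{d_1}2 .
\end{equation}
Indeed, the difference of the two sides of the first formula is harmonic off $[1,\infty)$, vanishes on $[1,\infty)$, and tends to zero at infinity. The second formula follows on comparing coefficients of $\re(1/\kappa)$, using (\ref{3.7}) and $V-U_1={\rm O}(|\lambda|^{-1})$.

\subsection{The upper bound}\label{S3.2}

For a function $v$ on $(0,\infty)$ write
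\[
W[v]=\int_0^\infty v(k)\,c_k^+\otimes c_k^+\,dk .
\]
Thus $W[1]=\I$ and $Q^+=W[\mathbf 1_{k>1}]$. For an even function $f$ on $\mathbb R$, let ${\rm TV}[f]$ be its total variation on $(0,\infty)$. Let $\mathcal D[f]$ be the Dirichlet integral of its harmonic extension to the upper half plane.

The proof of the next lemma uses the interlacing of two orthogonal group ensembles inside the folded circular orthogonal ensemble; see \cite[Ch.~8]{Fo10} and \cite{BF16} for this inter-relation.

\begin{lemma}\label{L3.2}
Let $f$ be real, even and continuous, with $f(k)={\rm O}(k^{-2})$ at infinity. Then
\[
\log\det W[e^f]\le\frac a\pi\int_0^\infty f\,dk+\frac1{8\pi}\mathcal D[f]+\frac12{\rm TV}[f].
\]
\end{lemma}

\begin{proof}
Put $\psi(\theta)=f(2n\tan(\theta/2))$ and $N=\lfloor an\rfloor$. With half-integer indices $0<j,l<N$, set
\[
A_n^\pm=\det\Big[\int_0^\pi e^{\psi}c_j^\pm c_l^\pm\,d\theta\Big].
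\]
Let $H(x,y)$ be the kernel of $W[e^f-1]$. By dominated convergence, the entries of the matrix for $A_n^+$ are $\delta_{jl}+n^{-1}(H(j/n,l/n)+{\rm o}(1))$, uniformly in $j,l$. Hence $A_n^+\to\det W[e^f]$.

The product $A_n^+A_n^-$ is the $2N\times2N$ Toeplitz determinant with symbol $e^\psi$. The convergence in the strong Szeg\H{o} theorem is monotone from below \cite[Ch.~6]{Si05}. In terms of the Fourier coefficients $\psi_j$ this says
\[
\log(A_n^+A_n^-)\le2N\psi_0+\sum_{j\ge1}j|\psi_j|^2=2N\psi_0+\frac1{4\pi}\mathcal D[f],
\]
where the equality is conformal invariance of the Dirichlet integral. Also $N\psi_0\to\frac a\pi\int_0^\infty f\,dk$.

Finally, consider the probability density proportional to $\det[c_j^+(\theta_i)]\det[c_j^-(\theta_i')]$ on
\[
0<\theta_1<\theta_1'<\dots<\theta_N<\theta_N'<\pi .
\]
Each determinant has constant sign there. Integrating row by row shows that the marginal densities of $\theta$ and $\theta'$ are proportional to $(\det[c_j^+(\theta_i)])^2$ and $(\det[c_j^-(\theta'_i)])^2$. So $A_n^+$ and $A_n^-$ are the averages of $\exp\sum\psi(\theta_i)$ and $\exp\sum\psi(\theta_i')$. By interlacing, the two sums differ by at most ${\rm TV}[f]$. Thus $A_n^+\le e^{{\rm TV}[f]}A_n^-$, and the lemma follows.
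\end{proof}

\begin{prop}\label{Pup}
For $1/a\le\tau\le a^2$ we have $\log P^+\le-\mathcal F+Ca\log a$.
\end{prop}

\begin{proof}
Put $\Omega=1+(\ell+1)/\tau$, so that $1\le\Omega\le a^C$. Define
\[
W_\pm=W[e^{\pm\varphi(k^2)}\mathbf 1_{k>1}],\qquad
\mathsf D=\Omega\,W[e^{\tau k^2-\ell}\mathbf 1_{k<1}],\qquad
\mathsf J=\Omega^{-1}W[e^{\ell-\tau k^2}\mathbf 1_{k>1}].
\]
The operators $W_\pm$ are positive and invertible, and differ from $\I$ by trace class operators. By the Cauchy--Schwarz inequality, $\Gamma=W_+^{-1/2}Q^+W_-^{-1/2}$ is a contraction. From (\ref{2.5}),
\[
P^+=\det\begin{bmatrix}Q^+&-\mathsf D\\\mathsf J&Q^+\end{bmatrix}
=\det W_+\det W_-\det\begin{bmatrix}\Gamma&-W_+^{-1/2}\mathsf DW_+^{-1/2}\\W_-^{-1/2}\mathsf JW_-^{-1/2}&\Gamma^*\end{bmatrix}.
\]
The last operator is the sum of a contraction and its off-diagonal part $Z$. By the min-max principle, its $j$th largest singular value exceeding 1 is at most $1+s_j(Z)$. Its determinant is therefore at most $\det(\I+|Z|)$ in modulus, and so
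\begin{equation}\label{3.10}
P^+\le\det(W_++\mathsf D)\det(W_-+\mathsf J).
\end{equation}

Let $f_0(k)=\varphi(k^2)$, $f_1(k)=-\varphi(1+k^2)$ and $\chi(k)=1/(1+k^2)$. Lemma \ref{L3.1}(iv) gives
\begin{equation}\label{3.11}
W_++\mathsf D\le W[\exp(f_0+2\chi\log\Omega)].
\end{equation}
For $\lambda\ge1$ it also gives
\begin{equation}\label{3.12}
e^{\varphi(\lambda)+\ell-\tau\lambda}\le\min(1,e^{\ell-\tau\lambda})\le\Omega/\lambda .
\end{equation}

In the second factor of (\ref{3.10}) we change variables to $q=\sqrt{k^2-1}$, as in the inverse scattering approach of \cite{Dy76}. By the Paley--Wiener theorem, the cosine transforms of elements of $L^2(0,a)$ are the even, square integrable, entire functions of exponential type at most $a$. The map $F(k)\mapsto F(\sqrt{1+q^2})$ is a bijection of this class. It thus defines a bounded invertible operator $\mathcal U$ on $L^2(0,a)$. We have $dk=v(q)\,dq$ with $v(q)=q/\sqrt{1+q^2}\le1$. Together with (\ref{3.12}), this shows
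\[
Q^+=\mathcal U^*W[v]\,\mathcal U,\qquad W_-+\mathsf J\le\mathcal U^*W[e^{f_1+\chi}]\,\mathcal U .
\]
Jensen's inequality, applied in an eigenbasis of $W[v]$, gives
\[
\log\det W[v]\ge\int_0^\infty\|c_q^+\|^2\log v(q)\,dq\ge\frac{2a}\pi\int_0^\infty\log v(q)\,dq=-a .
\]
Hence
\begin{equation}\label{3.13}
\det(W_-+\mathsf J)\le E^+\frac{\det W[e^{f_1+\chi}]}{\det W[v]}\le e^aE^+\det W[e^{f_1+\chi}].
\end{equation}

It remains to evaluate the bound of Lemma \ref{L3.2}. Under $\lambda=j+k^2$, the function $u_j$ of (\ref{3.7}) is the harmonic extension of $f_j$. The Poisson formula at infinity and Green's formula give, respectively,
\[
\frac a\pi\int_0^\infty f_j\,dk=\frac{ad_j}2,\qquad
\frac1{4\pi}\mathcal D[f_j]=(-1)^j\int\varphi\,d\mu_j-\frac{ad_j}2 .
\]
For the second we have used that the charge distribution of $a\re\sqrt{j-\lambda}$ is $(a/\pi)\,dk$. By Lemma \ref{L3.1} we have $\int\varphi\,d\rho=-\tau\sigma_3$. So (\ref{3.8}) yields
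\[
\sum_{j=0,1}\Big(\frac a\pi\int_0^\infty f_j\,dk+\frac1{8\pi}\mathcal D[f_j]\Big)=\tfrac14a(d_0+d_1)+\tfrac12\tau\sigma_3=\tfrac14a^2-\mathcal F .
\]
These formulas also show that $\mathcal D[f_j]={\rm O}(a^2)$. By the Cauchy--Schwarz inequality for $\mathcal D$, the terms involving $\chi$ then contribute ${\rm O}(a\log a)$. The total variations are ${\rm O}(a)$ by Lemma \ref{L3.1}(iv). Combining (\ref{3.10}), (\ref{3.11}) and (\ref{3.13}) with (\ref{2.1}) completes the proof.
\end{proof}

\subsection{The lower bound}\label{S3.3}

We keep a single term of (\ref{2.3}), and estimate it near a configuration in which the variables coincide in pairs. At such a configuration the determinant, which in general has no fixed sign, reduces to a Gram determinant.

The configuration is obtained by the standard discretisation of a potential at the quantiles of its measure; see e.g.~\cite{To94}. Let $\omega=\frac12(\mu_0+\mu_1)$. Let $x_j$ be the least point with $\omega([0,x_j])=j$, and put $\mathcal X=\{x_1,x_2,\dots\}$. By Lemma \ref{L3.1}(i), these points are at least $a^{-C}$ apart.

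\begin{lemma}\label{L3.3}
Let $0\le\nu\le\omega$ be a measure, and let $\mathcal Y\subset\mathcal X$ satisfy $|\#(\mathcal Y\cap[0,t])-\nu([0,t])|\le2$ for all $t$. Then for $\lambda\in\mathbb C\setminus\mathcal Y$,
\[
\sum_{x\in\mathcal Y}\log\frac{|\lambda-x|}{1+x}=\int\log\frac{|\lambda-t|}{1+t}\,d\nu(t)+\log\min(1,\dist(\lambda,\mathcal Y))+{\rm O}(\log(a+|\lambda|)).
\]
If $\nu$ and $\mathcal Y$ are confined to $[0,b]$, the denominators can be omitted.
\end{lemma}

\begin{proof}
Replace $|\lambda-t|$ by $\max(|\lambda-t|,\epsilon)$, where $\epsilon$ is a sufficiently high fixed power of $1/a$. By Lemma \ref{L3.1}(i) the integral changes by ${\rm O}(1)$. At most one term of the sum changes, and it accounts for the term involving the distance. As a function of $t\ge0$, the modified kernel tends to zero at infinity and has total variation ${\rm O}(\log(a+|\lambda|))$. Integration by parts gives the result. For the last statement, $\log(1+t)$ is monotone and ${\rm O}(\log a)$ on $[0,b]$.
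\end{proof}

Recall that $\omega=\frac12\rho_-$ on $[0,1]$, and that $\omega\ge\frac12\rho_+$ on $[1,\infty)$. Put
\[
n=\max\big(0,\lfloor\omega([0,1])\rfloor-1\big)\le a .
\]
For $j=1,\dots,n$ let $h_j=x_j$ and $\eta_j=\sqrt{1-h_j}$. Then $\eta_j\ge a^{-C}$, since $x_{n+1}\le1$. Next, starting from 1, mark off $n$ successive half-open intervals of $\rho_+$-mass 2. Each contains a point of $\mathcal X$, and we choose one such point $p_j$ from the $j$th interval. The hypothesis of Lemma \ref{L3.3} holds for $\{h_j\}$ with $\nu=\frac12\rho_-$, and for $\{p_j\}$ with $\nu=\frac12\rho_+$.

From now on write $\mathcal R(\lambda,\lambda')=R^+(\sqrt\lambda,\sqrt{\lambda'})$, which is entire in both variables. Let $\mathcal Z=\{p_j\}\cup\{h_j\}$.

\begin{lemma}\label{L3.4}
We have
\[
\log\det[\mathcal R(x,x')]_{x,x'\in\mathcal Z}\ge\sum_{j=1}^n\big(V(h_j)+a\eta_j\big)-Ca\log a .
\]
\end{lemma}

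\begin{proof}
Let $\mathcal B$ be the space of cosine transforms of $L^2(0,a)$, regarded as functions of $\lambda$, with norm $\|F\|^2=\int_1^\infty|F(k^2)|^2dk$. Its reproducing kernel is $\mathcal R$. Suppose that $F_x\in\mathcal B$ vanishes on $\mathcal Z\setminus\{x\}$, for each $x\in\mathcal Z$. The Cauchy--Schwarz inequality for Gram determinants then gives
\begin{equation}\label{3.14}
\det[\mathcal R(x,x')]\,\det[\langle F_x,F_{x'}\rangle]\ge\prod_{x\in\mathcal Z}|F_x(x)|^2 .
\end{equation}

To construct such functions, note first that
\[
V(\lambda)-V(-1)=\int\log\frac{|\lambda-t|}{1+t}\,d\omega(t).
\]
Indeed the right side minus the left is harmonic on $\mathbb C$, is bounded above by a multiple of $1+|\lambda|^{1/2}$, and vanishes at $-1$. By Lemma \ref{L3.3}, the product $F(\lambda)=e^{V(-1)}\prod_{j\ge1}\frac{x_j-\lambda}{x_j+1}$ therefore satisfies
\[
\log|F(\lambda)|=V(\lambda)+\log\min(1,\dist(\lambda,\mathcal X))+{\rm O}(\log(a+|\lambda|)).
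\]
Divide $F$ by a sufficiently large, fixed, number of its linear factors with zeros in $[2b,3b]$, and call the result $\tilde F$. Such zeros exist by Lemma \ref{L3.1}(i). Since $V=0$ on $[1,\infty)$, we have
\[
|\tilde F(\lambda)|\le a^C\min(1,\dist(\lambda,\{p_j\}))\quad(\lambda\ge1),\qquad
\log|\tilde F'(x)|=V(x)+{\rm O}(\log a)\quad(x\in\mathcal Z).
\]
Also $\tilde F(k^2)$ has exponential type at most $a$, by (\ref{3.7}). So $F_x=\tilde F/(\lambda-x)$ belongs to $\mathcal B$. With this choice, the logarithm of the right side of (\ref{3.14}) is $2\sum_jV(h_j)+{\rm O}(a\log a)$.

We have $\|F_{p_j}\|\le a^C$. For the remaining functions put $\lambda=1+q^2$, and use $dk\le dq$ and $|\tilde F|\le a^C$. Fischer's inequality and the Cauchy determinant give
\[
\det[\langle F_x,F_{x'}\rangle]\le a^{Cn}\det\Big[\int_0^\infty\frac{dq}{(q^2+\eta_i^2)(q^2+\eta_j^2)}\Big]
\le a^{Cn}\prod_{i\ne j}\frac{|\eta_i-\eta_j|}{\eta_i+\eta_j},
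\]
the integral being equal to $\pi/(2\eta_i\eta_j(\eta_i+\eta_j))$. Now
\[
\log\frac{\eta_i+\eta_j}{|\eta_i-\eta_j|}=2\log(\eta_i+\eta_j)-\log|h_i-h_j| .
\]
As a function of $h_j\in[0,1]$, the first term is monotone and ${\rm O}(\log a)$. The second is covered by Lemma \ref{L3.3}, on letting $\lambda\to h_i$. So the sum over $j\ne i$ equals the corresponding integral against $\frac12\rho_-$, up to ${\rm O}(\log a)$. By (\ref{3.9}) that integral is $a\eta_i-V(h_i)$. Substitution in (\ref{3.14}) completes the proof.
\end{proof}

\begin{prop}\label{Plow}
For $1/a\le\tau\le a^2$ we have $\log P^+\ge-\mathcal F-Ca\log a$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{3.15}
\log\det(\I+T_+^*T_+)\ge2a\sum_{j=1}^n\eta_j-\tau\sum_{j=1}^n(p_j-h_j)-Ca\log a .
\end{equation}
This is trivial for $n=0$, so let $n\ge1$. With $\Delta$ denoting the Vandermonde product, write
\[
\Psi(y,z)=\det[\mathcal R(y_i,z_j)]_{i,j=1}^{2n}=\Delta(y)\Delta(z)\,\mathcal S(y,z).
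\]
By (\ref{2.4}), $\mathcal R(y,z)=(\mathsf b(y)\mathsf a(z)-\mathsf a(y)\mathsf b(z))/(y-z)$ for certain entire functions $\mathsf a,\mathsf b$. For any such kernel, Okada's Cauchy-type identity \cite[Th.~4.2]{Ok98} states that
\[
\mathcal S(t)=\pm\frac1{\Delta(t)}\det\big[\,t_i^{j-1}\mathsf a(t_i)\ \big|\ t_i^{j-1}\mathsf b(t_i)\,\big]_{1\le i\le4n,\ 1\le j\le2n},\qquad t=(y,z).
\]
In particular $\mathcal S$ is symmetric in all $4n$ variables.

Let $t^*$ be the point with $y=(p_1,p_1,\dots,p_n,p_n)$ and $z=(h_1,h_1,\dots,h_n,h_n)$. Differentiate $\Psi$ once with respect to each of $y_2,y_4,\dots,y_{2n},z_2,z_4,\dots,z_{2n}$, and denote the value at $t^*$ by $\mathcal A$. Each derivative must act on a vanishing factor of $\Delta(y)\Delta(z)$. By symmetry, $\mathcal S(t^*)$ is also the value of $\mathcal S$ at $y=z=(p,h)$. Therefore
\begin{equation}\label{3.16}
\mathcal A=\Delta(p)^4\Delta(h)^4\mathcal S(t^*)=\frac{\Delta(p)^2\Delta(h)^2}{\prod_{i,j}(p_i-h_j)^2}\,\det[\mathcal R(x,x')]_{x,x'\in\mathcal Z}.
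\end{equation}
The logarithm of the fraction is $\sum_{x\ne x'}\epsilon_x\epsilon_{x'}\log|x-x'|$, where $\epsilon_{p_j}=1$ and $\epsilon_{h_j}=-1$. Apply Lemma \ref{L3.3} to the sum over $x'$. By Lemma \ref{L3.1}, $U_1-U_0=2V+\tau\lambda-\ell$ on $[\lambda_0,b]$. So up to ${\rm O}(a\log a)$ the double sum equals
\[
\frac12\sum_{x\in\mathcal Z}\epsilon_x\big(U_1(x)-U_0(x)\big)=\frac\tau2\sum_j(p_j-h_j)-\sum_jV(h_j).
\]
Lemma \ref{L3.4} and (\ref{3.16}) now give
\begin{equation}\label{3.17}
\log\mathcal A\ge\frac\tau2\sum_j(p_j-h_j)+a\sum_j\eta_j-Ca\log a .
\end{equation}
In particular $\mathcal A\ge e^{-Ca\log a}$.

Next we pass from this derivative to an integral. Let $\Pi\subset[1,\infty)^{2n}\times[0,1]^{2n}$ be a cube of side $\delta=a^{-2}$ containing $t^*$. Within distance 1 of $[0,\infty)$ we have $|{\rm Im}\sqrt\lambda|\le1$, and so $|\mathcal R|\le e^{Ca}$ by (\ref{2.1}). Thus $|\Psi|\le e^{Ca^2}$ on the unit polydisc about $t^*$. Let $\Psi_0$ be the Taylor polynomial of $\Psi$ at $t^*$, of degree less than $N=\lceil a^3\rceil$ in each variable. Cauchy's estimates show that $|\Psi-\Psi_0|\le e^{-a^3}$ on $\Pi$.

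Consider a polynomial of degree less than $N$ on an interval of length $\delta$. By its Legendre expansion and Markov's inequality, both the polynomial and its derivative are bounded by $2N^3\delta^{-3/2}$ times its $L^2$ norm. Using this in each variable,
\[
\mathcal A\le a^{Cn}\|\Psi_0\|_{L^2(\Pi)}\le a^{Cn}\big(\|\Psi\|_{L^2(\Pi)}+e^{-a^3}\big).
\]
Hence $\|\Psi\|_{L^2(\Pi)}\ge\frac12a^{-Cn}\mathcal A$.

Retain in (\ref{2.3}) only the term of order $2n$, and in it only the region corresponding to $\Pi$. There $dk\ge a^{-C}d\lambda$ in each variable. Also $\tau\delta\le1$ and $(2n)!\le a^{Ca}$. Thus
\[
\log\det(\I+T_+^*T_+)\ge2\log\mathcal A-2\tau\sum_j(p_j-h_j)-Ca\log a ,
\]
and (\ref{3.15}) follows from (\ref{3.17}).

Finally, integration by parts as in Lemma \ref{L3.3} gives
\[
2\sum_j\eta_j=\int\eta\,d\rho_-+{\rm O}(1),\qquad\sum_j(p_j-h_j)=\frac12\int(t-1)\,d\rho(t)+{\rm O}(b-\lambda_0).
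\]
By (\ref{3.9}), Lemma \ref{L3.1}(ii) and (\ref{3.1}), the right side of (\ref{3.15}) is then $\frac12ad_1+\frac12\tau\sigma_3+{\rm O}(a\log a)$. According to (\ref{3.8}) the main term is $\frac12a^2-\mathcal F$. Since $2\log E^+=-\frac12a^2+{\rm O}(a)$, the proposition follows.
\end{proof}

\subsection{Asymptotic formulas}\label{S3.4}

\begin{prop}\label{Pmain}
Let $g$ be given by (\ref{1.2}). As $s\to\infty$, uniformly for $\Lambda\ge1/(\pi^3s)$, each of the quantities
\[
\log E_1(s;\Lambda),\qquad\tfrac12\log E_2(s;\Lambda),\qquad\log E_4(s;\Lambda)
\]
is equal to
\[
-\frac{\pi^2s^2}{16}\,g\Big(\frac{\pi\Lambda}s\Big)+{\rm O}(s\log s).
\]
\end{prop}

\begin{proof}
The condition on $\Lambda$ is $\tau\ge1/a$, and the main term is $-\mathcal F$. By Proposition \ref{P2.2} and Corollary \ref{C2.1}, all three quantities equal $\log P^++{\rm O}(a)$. For $\tau\le a^2$ we apply Propositions \ref{Pup} and \ref{Plow}.

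For $\tau\ge a^2$ we have $\mathcal F=\frac12a^2+{\rm O}(1)$. The series in (\ref{2.3}) is decreasing in $\tau$, so it lies between 1 and its value at $\tau=a^2$. That value has just been shown to be $e^{{\rm O}(a\log a)}$. The result now follows from (\ref{2.1}).
\end{proof}

\begin{remark}
At $x=2^{-3/2}$ both branches of (\ref{1.2}) give $g=15/8$, $g'=1/\sqrt2$ and $g''=-6$, whereas $g'''$ jumps from $16\sqrt2/3$ to $48\sqrt2$. The rate function thus has a third order phase transition at $s=2\sqrt2\pi\Lambda$.

There is a heuristic interpretation, which is not used in the proofs. In the hydrodynamic description of free fermions, a gap is surrounded by an empty region of space-time \cite{Ab06}. The measure (\ref{3.2}) is what that description suggests for two gaps, and the critical point is where the two empty regions merge. Third order transitions caused by the merger of limit shapes, and their relation to the Gross--Witten--Wadia model, are discussed in \cite{PGA22}.
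\end{remark}

For the applications we note that with $x=\pi\Lambda/s$, the combination $2g-xg'$ equals $2+3x^{2/3}$ on the first branch and $4-1/(16x^2)$ on the second. Hence
\begin{equation}\label{3.18}
\frac{\pi^2s}8\le\frac{\partial\mathcal F}{\partial s}\le\frac{\pi^2s}4 .
\end{equation}

\begin{cor}\label{Csp}
Let $\beta=1,4$, and let $p_\beta(s;\Lambda)$ be the probability density of the spacing between consecutive eigenvalues. Uniformly for $\Lambda\ge1/s$,
\[
\log\int_s^\infty p_\beta(t;\Lambda)\,dt=-\frac{\pi^2s^2}{16}\,g\Big(\frac{\pi\Lambda}s\Big)+{\rm O}(s\log s).
\]
\end{cor}

\begin{proof}
Since $p_\beta=\partial_s^2E_\beta$, the integral is $-\partial_sE_\beta$, and $E_\beta$ is convex. The integral therefore lies between $(E_\beta(s;\Lambda)-E_\beta(2s;\Lambda))/s$ and $E_\beta(s-1;\Lambda)$. By Proposition \ref{Pmain} and (\ref{3.18}), both bounds have the stated form.
\end{proof}

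\begin{cor}\label{Cmax}
Let $\beta=1,4$, and let $G_L$ be the length of the longest subinterval of $[0,L]$ free of eigenvalues. Allow $\Lambda$ to depend on $L$, provided it is bounded away from zero. Define $s_L$ by
\[
\frac{\pi^2s_L^2}{16}\,g\Big(\frac{\pi\Lambda}{s_L}\Big)=\log L .
\]
Then $|G_L-s_L|\le C\log\log L$ with probability tending to one as $L\to\infty$. In particular, for fixed $\Lambda>0$, with probability tending to one,
\[
G_L=\frac4\pi(\log L)^{1/2}-\frac98(4\pi\Lambda^2)^{1/3}(\log L)^{1/6}+{\rm O}(\log\log L).
\]
\end{cor}

\begin{proof}
An empty interval of length greater than $s+1$ contains $(j,j+s)$ for some integer $j$. So ${\rm Pr}(G_L>s+1)\le LE_\beta(s;\Lambda)$. By Proposition \ref{Pmain} and (\ref{3.18}), this tends to zero for $s=s_L+C\log s_L$.

For the lower bound, consider two intervals of length $s$ at distance at least $d$. Integration by parts shows that for $|x|\ge d$ the functions
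\[
S(x),\quad J_1(x),\quad J_4(x),\quad D_1(x),\quad D_4(x)-\tfrac12e^{-\tau}{\rm sgn}\,x
\]
are all ${\rm O}(a^C/d)$. Let $\mathcal K_{12},\mathcal K_{21}$ be the blocks of the kernel which couple the two intervals. Up to errors ${\rm O}(a^C/d)$ in Hilbert--Schmidt norm, they equal $\pm\mathcal N$. Here $\mathcal N=0$ for $\beta=1$. For $\beta=4$, the kernel of $\mathcal N$ has the constant $\frac12e^{-\tau}$ as its upper right entry and zeros elsewhere.

Put $X=(\I-\mathcal K_\beta)^{-1}$. This operator preserves the pairs with first component even and second component odd, so $\mathcal NX\mathcal N=0$. With Corollary \ref{C2.1} we obtain
\[
\Big(\frac{{\rm Pr}(\text{both intervals are empty})}{E_\beta(s;\Lambda)^2}\Big)^2=\det(\I-X\mathcal K_{12}X\mathcal K_{21})=1+{\rm o}(1),
\]
provided $d=e^{C's}$ with $C'$ a sufficiently large constant.

Now take $s=s_L-C\log s_L$, and place $\lfloor L/(d+s)\rfloor$ intervals of length $s$ in $[0,L]$, at mutual distances at least $d$. For $C$ large, Proposition \ref{Pmain} and (\ref{3.18}) show that the expected number of these which are empty tends to infinity. By the last display, the variance of this number is of smaller order than the square of its mean. Chebyshev's inequality gives $G_L\ge s$ with probability tending to one. The final formula follows by solving for $s_L$ on the first branch of (\ref{1.2}).
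\end{proof}

\begin{remark}
When $\Lambda/\sqrt{\log L}\to\infty$, Corollary \ref{Cmax} gives $G_L\sim\pi^{-1}\sqrt{8\log L}$. This agrees with the law for unitary symmetry found by Ben Arous and Bourgade \cite{BB13}. The leading order of the largest gap thus retains its GOE value until $\Lambda$ is of order $\sqrt{\log L}$, although the correlation functions approach those of the GUE as soon as $\Lambda\to\infty$.
\end{remark}

\end{document}
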